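\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\hT}{\widehat T}
\newcommand{\ep}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Rigidity of Schubert varieties in arbitrary characteristic]{Rigidity of Schubert varieties\\ in a rational homogeneous variety\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rigid and the Schur rigid Schubert varieties in every rational homogeneous variety over an algebraically closed field. Rigidity does not depend on the characteristic, and Schur rigidity depends only on whether it is two. In Picard number one we list the non-linear smooth Schubert varieties which lose Schur rigidity in characteristic two.
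\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $S=G/P$, where $G$ is a simply connected semisimple group over $k$ and $P$ is a reduced parabolic subgroup. The Schubert classes form a basis of the Chow group of $S$ and generate the monoid of effective classes. A Schubert variety $S_0$ is {\it rigid} if every subvariety of class $[S_0]$ is a $G$-translate of $S_0$. It is {\it Schur rigid} if the same holds for every subvariety whose class is a multiple of $[S_0]$. Subvarieties are irreducible, so Schur rigidity says that an effective cycle of class $r[S_0]$ is a sum of $r$ translates of $S_0$.

When $P$ is the maximal parabolic subgroup associated to a simple root $\alpha$, we write $S=(G,\alpha)$. In the first two theorems $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ and $(G_2,\alpha_1)$ are regarded as homogeneous under $D_{n+1}$, $A_{2n-1}$ and $B_3$. Horospherical varieties are denoted as in \cite{HK}. The following is known from the work of Hong, Kwon and Mok.

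\begin{theorem}[\cite{HM13}, \cite{HK}, \cite{HM20}]\label{known}
Let $k=\mathbb C$ and let $S$ have Picard number one.
\begin{enumerate}
\item[\rm(1)] A non-linear smooth Schubert variety of $S$ is homogeneous and associated to a subdiagram, or is an odd symplectic Grassmannian $(C_m,\alpha_{i+1},\alpha_i)$ in $(C_n,\alpha_j)$, or is $(C_2,\alpha_2,\alpha_1)$ or $(B_3,\alpha_2,\alpha_3)$ in $(F_4,\alpha_3)$.
\item[\rm(2)] All of these are rigid, and even Schur rigid.
\item[\rm(3)] A non-rigid Schubert variety associated to a subdiagram is either a linear space whose subdiagram has type $A$, or $\PP^3\subset(F_4,\alpha_3)$.
\end{enumerate}
\end{theorem}

The proofs use varieties of minimal rational tangents and are tied to the complex numbers. In this paper we remove the hypothesis on the field. The rigidity theorem of \cite{HK} survives, but its strengthening in \cite{HM20} does not.

\begin{theorem}\label{smooth}
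Let $S$ have Picard number one and let $S_0$ be a non-linear smooth Schubert variety of $S$. Then $S_0$ is rigid in every characteristic. It fails to be Schur rigid if and only if $p=2$ and $(S,S_0)$ is one of the following:
\begin{enumerate}
\item[\rm(1)] $S=(C_n,\alpha_j)$ and $S_0=(C_m,\alpha_{i+1},\alpha_i)$;
\item[\rm(2)] $S=(F_4,\alpha_3)$ and $S_0=(C_2,\alpha_2,\alpha_1)$;
\item[\rm(3)] $S=(C_n,\alpha_n)$ and $S_0=(C_m,\alpha_m)$, $2\le m<n$;
\item[\rm(4)] $S=(F_4,\alpha_2)$ and $S_0=(C_2,\alpha_2)$.
\end{enumerate}
\end{theorem}

We deduce this from a classification which assumes nothing about smoothness or the Picard number. Fix a maximal torus $T$, with roots $\Delta$, positive roots $\Delta^+$, simple roots $\Phi$ (numbered as in Bourbaki) and Weyl group $\W$. Let $B^+$ and $B\subset P$ be the positive and the negative Borel subgroups. For a minimal coset representative $w\in\W^P$, put $S(w)=\overline{B^+wP/P}$. It has {\it codimension} $\ell(w)$. Set
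$$N(w)=\{\gamma\in\Delta^+: w^{-1}\gamma<0\},\qquad A(w)=N(w)\cap\Phi .$$
For $J\subset\Phi$, with root system $\Delta_J$ and Weyl group $\W_J$, define $w_J\in\W_J$ by $N(w_J)=N(w)\cap\Delta_J$. We call a pair $(\Phi,w)$ {\it flexible} if, up to an isomorphism of diagrams, it occurs in the following table. Here $\theta$ is the dominant short root, and a chain is a connected diagram without a branch node.

\begin{center}\medskip
\begin{tabular}{|c|l|l|l|}
\hline
 & $\Phi$ & $A(w)$ & condition\\ \hline
(a) & a chain & the two ends & $w\in\W_J$ for some $J\ne\Phi$\\
(b) & $D_n$, $n\ge3$ & $\{\alpha_1\}$ & $\ell(w)\le n-2$\\
(c) & $B_3$ & $\{\alpha_3\}$ & $\ell(w)\le2$\\
(d) & $B_n$, $n\ge2$ & $\{\alpha_1\}$ or $\{\alpha_1,\alpha_n\}$ & $w^{-1}\theta\in\Delta^+\cup\{-\alpha_n\}$\\
(e) & $C_n$, $n\ge3$ & $\{\alpha_2\}$ & $w^{-1}\theta\in\Delta^+\cup\{-\alpha_1,-\alpha_{n-1}\}$\\
(f) & $C_n$, $n\ge3$ & $\{\alpha_1,\alpha_2\}$ & $w^{-1}\theta\in\Delta^+$\\
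(g) & $F_4$ & $\{\alpha_4\}$ & $w^{-1}\theta\in\Delta^+\cup\{-\alpha_3,-\alpha_4\}$\\
(h) & $G_2$ & $\{\alpha_i\}$, $i=1,2$ & $\ell(w)\le i+2$\\ \hline
\end{tabular}\medskip
\end{center}

\begin{theorem}\label{rigid}
In every characteristic, $S(w)$ is rigid if and only if no pair $(J,w_J)$, $J\subset\Phi$, is flexible.
\end{theorem}

\begin{theorem}\label{schur}
$S(w)$ is Schur rigid if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(i)] no pair $(J,w_J)$ is flexible;
\item[\rm(ii)] no connected $J$ of rank two has $1\le\ell(w_J)\le|\Delta_J^+|-2$;
\item[\rm(iii)] if $p=2$, no pair $(J^\vee,w_J)$ is flexible, where $J^\vee$ is $J$ with its arrows reversed.
\end{enumerate}
\end{theorem}

Thus a Schubert variety is Schur rigid in characteristic two exactly when both it and its Langlands dual are Schur rigid over $\mathbb C$. \\

Over $\mathbb C$ these criteria overlap with much earlier work. Coskun treated rigidity in Grassmannians and orthogonal Grassmannians (\cite{Co11}, \cite{Co14}). Robles--The and Coskun--Robles settled Schur rigidity in Hermitian symmetric spaces (\cite{RT}, \cite{CR}). Liu--Sheshmani--Yau studied classical flag varieties (\cite{LSY}), and Ding--Li studied smooth Schubert varieties in higher Picard number (\cite{DL}). In positive characteristic the closest work we know is that of Gutt \cite{Gu}, which concerns deformations of a cominuscule $S$ itself for large $p$.

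Our method replaces a subvariety by a family of divisors, analogous to Chow forms, and studies these by induction on the rank. The divisors come from the operators of Demazure \cite{De}, which Brion \cite{Br} applied to arbitrary subvarieties. The invariants computed in Lemma \ref{weights} are related to those used in characteristic zero by Alexeev--Brion \cite{AB} and Jansou \cite{Js}. Most of our deformations come from the two-orbit varieties of Akhiezer \cite{Ak}, and the idea of making an isotropic subspace non-isotropic appears in \cite{Co14}.

Section 2 introduces the divisors. Section 3 shows that the conditions in Theorems \ref{rigid} and \ref{schur} are necessary. In Section 4 we study divisors which are Schubert divisors along all proper subdiagrams. In Section 5 we prove sufficiency and deduce Theorem \ref{smooth}.

\section{Preliminaries}

Write $B^+=TU$ and $B=TU^-$. Let $U_\gamma$ be the root subgroups, let $e_\gamma$ and $f_\gamma=e_{-\gamma}$ be Chevalley root vectors, and let $e_\gamma^{(n)}$ be the divided powers. Let $R_\alpha$ be the set of positive roots which involve $\alpha\in\Phi$. A sum of simple roots is {\it full} if it involves all of them. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. Roots of $F_4$ are written by their coefficients, as in $\theta=1232$. The words long and short are used only when there are two root lengths. For standard facts on $G/B$, including the normality of Schubert varieties and their flatness over $\mathbb Z$, see \cite[Part II]{Ja}.

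\subsection{Incidence divisors}
Put $X=G/B$ and $X(w)=\overline{B^+wB/B}$. A subvariety $Z\subset X$ has {\it type} $w$ and {\it multiplicity} $r$ if $[Z]=r[X(w)]$. We write $N=N(w)$ and $A=A(w)$.

For $\beta\in\Phi$ let $\rho_\beta:X\to X^\beta$ be the corresponding $\PP^1$-bundle, whose fibers we call $\beta$-{\it lines}. Put $Z*s_\beta=\rho_\beta^{-1}\rho_\beta(Z)$. Iterating along a reduced word gives $Z*y=Z\,\overline{ByB}/B$. The operator $\rho_\beta^*\rho_{\beta*}$ sends $[Z]$ to zero if $Z*s_\beta=Z$, and to a positive multiple of $[Z*s_\beta]$ otherwise. It sends $[X(w)]$ to $[X(ws_\beta)]$ if $ws_\beta<w$, and to zero otherwise.

Let $Z$ have type $w$. It follows that $Z*s_\beta=Z$ whenever $ws_\beta>w$. In particular, for $w\in\W^P$ the variety $Z$ is pulled back from $S$, so it suffices to prove Theorems \ref{rigid} and \ref{schur} for $X$. Next, let $x$ be a {\it prefix} of $w$, that is, $N(x)\subset N(w)$. Then $Z_x:=Z*(w^{-1}x)$ has type $x$, and its multiplicity divides $r$. The {\it incidence divisors} of $Z$ are
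$$D_\alpha=D_\alpha(Z)=Z_{s_\alpha},\qquad\alpha\in A .$$
Note that $D_\alpha(Z_x)=D_\alpha(Z)$ for $\alpha\in A(x)$.

A family of divisors $(D_\alpha)$ is {\it standard} if $D_\alpha=gX(s_\alpha)$ for a single $g\in G$. The stabilizer $Q_\alpha$ of $X(s_\alpha)$ is a maximal parabolic subgroup. So a standard divisor is a point of $G/Q_\alpha$, that is, a vertex of the building of $G$. Two of them are {\it incident} if they form a standard pair.

\begin{lemma}\label{recover}
A variety $Z$ of type $w$ is a translate of $X(w)$ if and only if $(D_\alpha(Z))_{\alpha\in A}$ is standard.
\end{lemma}

\begin{proof}
Assume that $D_\alpha=X(s_\alpha)$ for all $\alpha\in A$. It suffices to show that $Z$ is $B^+$-stable. If not, then $\Sigma=\overline{HZ}$ has codimension $\ell(w)-1$ for some connected one-dimensional group $H\subset B^+$. Choose $x$ such that $[X(x)]$ occurs in $[\Sigma]$. The operators above give $\Sigma*x^{-1}=X$, so $H\cdot(Z*x^{-1})$ is dense. Hence each of the $\ell(w)-1$ steps from $Z$ to $Z*x^{-1}$ raises the dimension, and $Z*x^{-1}$ is one of the $D_\alpha$. But these are $H$-stable, a contradiction.
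\end{proof}

Consequently, if $w$ is a prefix of $w'$ and $A(w)=A(w')$, the rigidity or Schur rigidity of $X(w)$ implies that of $X(w')$.

\subsection{Subdiagrams}
For $J\subset\Phi$ let $P_J\supset B$ be the parabolic subgroup whose Levi factor $L_J$ has root system $\Delta_J$. Put $X_J=P_J/B$.

\begin{lemma}\label{restrict}
Let $Z$ have type $w$ and multiplicity $r$, and let $g\in G$ be general. The components $Z'$ of $gZ_{w_J}\cap X_J$ have type $w_J$ in $X_J$ and multiplicity at most $r$. For $\alpha\in A\cap J$, the set $gD_\alpha\cap X_J$ is the union of the $D_\alpha(Z')$.
\end{lemma}

\begin{proof}
The intersection is proper and $[X(w_J)]$ restricts to $[X_J(w_J)]$. Moreover, $X_J$ is a union of $\beta$-lines for each $\beta\in J$.
\end{proof}

\begin{lemma}\label{induce}
If $X(w)$ is rigid, or Schur rigid, then so is $X_J(w_J)$ in $X_J$.
\end{lemma}

\begin{proof}
Let $y$ be given by $N(y)=\Delta^+\setminus\Delta_J$, and embed $X_J$ into $X$ by $\iota(lB)=lyB$, $l\in L_J$. Then $\iota X_J(x)=X(xy)$, and $\iota$ maps $\beta$-lines to $y^{-1}\beta$-lines. Let $Z'\subset X_J$ have type $w_J$, and multiplicity one in the case of rigidity. Since $w$ is a prefix of $w_Jy$, we can form $Z=(\iota Z')_w$. By assumption $Z=gX(w)$ for some $g$.

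Let $U^J\subset U$ be the subgroup with roots $N(y)$. For $\alpha\in A\cap J$, the divisor $D_\alpha(Z)=\iota D_\alpha(Z')*y^{-1}$ is the closure of $U^JD_\alpha(Z')$. As $U^J\times X_J$ is open in $X$, we get $D_\alpha(Z')=gX(s_\alpha)\cap X_J$. Translating by $L_J$, we may assume that none of these divisors contains the base point. Then $g\in U^-\bigcap_{\alpha\in A\cap J}Q_\alpha$, and the unipotent radical of $P_J$ acts trivially on $X_J$. So $(D_\alpha(Z'))$ is standard, and Lemma \ref{recover} applies.
\end{proof}

\subsection{Special isogenies}
Let $p=2$ and let $G$ be of type $B_n$, $C_n$ or $F_4$. There is an isogeny $\pi:G\to G^\vee$ onto the simply connected group with diagram $\Phi^\vee$ (\cite[\S7.1]{CGP}). Its kernel is the subgroup of height one whose Lie algebra is generated by the short root vectors. It is an isomorphism on long root subgroups, and $\pi^*\varpi_\alpha=\varpi_\alpha$ if $\alpha$ is long in $G$. The induced map of flag varieties is finite and bijective. Hence it preserves types, translates, standard families and Schur rigidity. It need not preserve multiplicities.

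\subsection{Divisors of multiplicity one}\label{one}
Let $V_\alpha$ be the $G$-module of regular functions $F$ on $G$ with $F(gb)=\varpi_\alpha(b)^{-1}F(g)$ for $b\in B$. Its character is given by Weyl's formula, and its $U$-invariants form the highest weight line $kv_\alpha$. The points of $\PP(V_\alpha)$ are the effective divisors of class $[X(s_\alpha)]$, and these are all prime. We call $F$ standard if it lies in the closed cone $k\cdot Gv_\alpha$.

Suppose that each $D_\alpha(Z)$ has multiplicity one, possibly after special isogenies. Then {\it any limit of translates of $(D_\alpha(Z))_{\alpha\in A}$ is the family of incidence divisors of a variety of type $w$ and multiplicity at most $r$}. Indeed, take a component $Z'$ of the corresponding limit of translates of $Z$. Then $D_\alpha(Z')$ lies in the limit divisor, which is irreducible.

\begin{lemma}\label{span}
Let $Z$ have type $w$ and let $D_\alpha$ be the divisor of $F\in V_\alpha$. Let $E$ be the $B$-module spanned by the vectors $g^{-1}F$ with $gB\in Z$, and put $\lambda=w^{-1}\varpi_\alpha$.
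\begin{enumerate}
\item[\rm(1)] A maximal weight of $E$ which lies in $\W\varpi_\alpha$ is equal to $\lambda$.
\item[\rm(2)] If $F$ is standard, then $[g^{-1}F]\in Bw^{-1}[v_\alpha]$ for general $gB\in Z$.
\item[\rm(3)] Suppose that $\varpi_\alpha=\theta$ and $\lambda<0$. Then all weights of $E$ are $\le0$. If $\zeta\in E$ has weight zero and $e_\beta\zeta\ne0$ with $\beta\in\Phi$, then $-w\beta\in\{\alpha,\theta\}$. If moreover $A=\{\alpha\}$ or $\alpha$ is long, then $\lambda=-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $gB\in Z$ we have $F(gw^{-1}s_\alpha)=0$ by the definition of $D_\alpha$. So $s_\alpha\varpi_\alpha$ is not a weight of $wE$.

A maximal weight $\mu$ gives a one-dimensional quotient of $E$, hence a nonzero section of the line bundle $\mathcal L(\mu)$ on $Z$. Thus $c_1(\mathcal L(\mu))\cap[X(w)]$ has nonnegative coefficients. This class is represented by the divisor of the $U$-invariant rational section of $\mathcal L(\mu)$ on $X(w)$, which is a combination of Schubert varieties. By normality that section is regular, and it does not vanish at $wB$. Restricting it to the curves $\overline{U_\delta wB/B}$, we find $\langle w\mu,\delta^\vee\rangle\ge0$ for all $\delta\in\Delta^+\setminus N$.

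Now let $w\mu=x\varpi_\alpha$. The vector $xv_\alpha\in wE$ is fixed by $U_\delta$ for $\delta\in\Delta^+\setminus N$, while $wE$ is stable under $U_\delta$ for $\delta\in N$. Hence $\PP(wE)$ contains $\overline{Ux[v_\alpha]}$. If $\mu\ne\lambda$, this Schubert variety contains $s_\alpha[v_\alpha]$, a contradiction.

(2) The general points $[g^{-1}F]$ lie in a single orbit $Bx[v_\alpha]$, and $x\varpi_\alpha$ is the maximal weight of $E$.

(3) The nonzero weights of $V_\alpha$ are the short roots, so the first claim follows from (1). The module attached in the same way to $Z*s_\beta$ has the weight $\beta$. So $Z*s_\beta\ne Z$, and it has type $ws_\beta$ with $N(ws_\beta)=N\setminus\{-w\beta\}$. By the first claim this set cannot contain both $\alpha$ and $\theta$. If $-w\beta=\alpha$, then $\alpha$ is short, and $N\setminus\{\alpha\}$ is a nonempty inversion set, which must contain a simple root.
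\end{proof}

\section{Non-rigid cases}

\begin{proposition}\label{examples}
If $(\Phi,w)$ is flexible, then $X(w)$ is not rigid.
\end{proposition}

\begin{proof}
Assume first that $p=0$. By Lemma \ref{recover} we may lengthen $w$ on the right, as long as $A$ is unchanged. A variety of type $w$ is not a translate of $X(w)$ if it is stable under a group with no fixed point in $G/Q_\alpha$, for some $\alpha\in A$.

We also use the following remark. Let $\Omega$ be a $B$-stable subvariety of a $G$-variety $Y$, and put $Z_y=\{gB:g^{-1}y\in\Omega\}$. Suppose that $y_0\in\overline{Gy}$, and that the scheme $Z_{y_0}$ agrees with $X(w)$ outside a set of codimension $>\ell(w)$. Then any subvariety of $Z_y$ of codimension $\ell(w)$ in $X$ has class $[X(w)]$, because a flat limit of its translates lies in $Z_{y_0}$.

\step{Row (a).} Here $w=w'w''$, where the supports of $w'$ and $w''$ are disjoint and not adjacent. We have $X(w')\cap X(w'')=X(w)$, so $[X(w')][X(w'')]=c[X(w)]$. The operators $\rho_\beta^*\rho_{\beta*}$ belonging to $w''$ commute with multiplication by $[X(w')]$, which gives $c=1$. For general $g$, the variety $X(w')\cap gX(w'')$ thus has class $[X(w)]$. Its incidence divisors are $X(s_{\alpha'})$ and $gX(s_{\alpha''})$, where $\alpha',\alpha''$ are the two ends. They are not incident.

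\step{Rows (b), (c).} Let $A=\{\alpha\}$, $Y=\PP(V_\alpha)$ and $y_0=[v_\alpha]$. Then $Gy_0$ is a smooth quadric and its complement is one orbit $Gy$. The $B$-stable linear space $\Omega$ of codimension $\ell(w)$ cuts out a quadric of rank at least four, so the remark applies. The stabilizer of $y$ contains $Spin_{2n-1}$, respectively $G_2$, and fixes no point of the quadric.

\step{Rows (e), (f) with $w^{-1}\theta>0$.} Let $Y$ be the variety of planes, respectively of flags consisting of a line and a plane, in $k^{2n}$. The isotropic ones form a divisor $Gy_0$, with $y_0$ fixed by $B^+$, and the others form one orbit. The Schubert cells of $Y$ for the $B$-stable complete flag are indexed by pairs $(a,b)$. Such a cell lies in $Gy_0$ only if $a+b\le2n$. If $a+b\ge2n+2$, it meets $Gy_0$ in a smooth irreducible hypersurface.

Let $\Omega$ be the closure of the cell of $w^{-1}y_0$. Its index satisfies $a<b$ and $a+b\ge2n+2$, so its cells of codimension one have index sum at least $2n+1$. Hence $\Omega\cap Gy_0$ is irreducible and generically reduced, and the remark applies. The general stabilizer contains $Sp_{2n-2}$, which fixes no isotropic plane.

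\step{Rows (e), (g) with $w^{-1}\theta=-\beta$.} Let $H\supset T$ be the subgroup whose roots are those with even $\beta$-coefficient. It is $Sp_2\times Sp_{2n-2}$ or $Spin_9$, and lies in no proper parabolic subgroup. The variety $Z=HB/B$ has codimension $2n-2$ or $8$, which equals $\ell(w)$. The group $H$ fixes a vector $\zeta\ne0$ in the module $V_\alpha$ of highest weight $\theta$. Let $\Omega\subset\PP(V_\alpha)$ be spanned by $\zeta$ and the weight vectors of weight $\le-\beta$. Then $\Omega$ is $B$-stable and $Z\subset Z_{[\zeta]}$.

The scheme $Z_{[v_\alpha]}$ is supported on the $X(x)$ with $x^{-1}\theta\le-\beta$. The least length of an $x$ with a given negative value of $x^{-1}\theta$ increases strictly with the height of $-x^{-1}\theta$. So only $X(w)$ has codimension $\le\ell(w)$. For $\gamma>0$, a nonzero vector $e_\gamma w^{-1}v_\alpha$ can lie in $\Omega$ only if $\gamma=\beta$ and it is a multiple of $\zeta$. This does not happen: if $\beta'$ is a short simple root adjacent to $\beta$, then $e_{\beta'}$ kills $\zeta$ but not $e_\beta w^{-1}v_\alpha$. Hence $Z_{[v_\alpha]}$ is reduced at $wB$, and $[Z]=[X(w)]$. The other elements of row (g) are prefixes of the two treated here.

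\step{Row (d).} If $w^{-1}\ep_1=\ep_j$, replace $w$ by $ws_j\cdots s_n$. Then replace $w$ by $ws_c$ as long as $w\alpha_c$ has the form $\ep_a+\ep_b$ for some $c\le n-2$. These steps lengthen $w$ and preserve $A$. They end with
$$w^{-1}(\ep_1,\dots,\ep_n)=(-\ep_n,\ep_{i+1},\dots,\ep_{n-1},-\ep_i,\dots,-\ep_1),\qquad 0\le i\le n-2 .$$
Let $\Gamma_\bullet$ be the $B^+$-stable isotropic flag in $k^{2n+1}$. Then
$$X(w)=\{\Lambda_\bullet:\Lambda_i\subset\Gamma_n,\ \Lambda_n\subset\Gamma_1^\perp,\ \dim(\Lambda_n\cap\Gamma_n)>i\}.$$
For a nondegenerate hyperplane $H\supset\Gamma_n$ put
$$Z=\{\Lambda_\bullet:\Lambda_i\subset\Gamma_n,\ \Lambda_n\subset H,\ \dim(\Lambda_n\cap\Gamma_n)\not\equiv i \bmod 2\}.$$
It has the dimension of $X(w)$. Letting $H$ tend to $\Gamma_1^\perp$, we see that it has type $w$. For a general $\Lambda_i\subset\Gamma_n$, the two conditions on $\Lambda_n/\Lambda_i$ define subvarieties of the spinor variety of $\Lambda_i^\perp/\Lambda_i$ which are conjugate under $SO_{2n-2i+2}$. So the multiplicity is one. Finally, $Z$ is stable under $GL_n$, which fixes no isotropic line.

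\step{Row (h).} The longest elements correspond to a plane and a line in the five-dimensional quadric. Planes and lines move in families of dimension $6$ and $7$, whereas the $G_2$-translates form families of dimension $5$.

\medskip
Now let $p>0$. Let $K$ be an algebraic closure of the fraction field of the Witt ring of $k$. Take one of the examples over $K$, and let $Y\subset\prod_{\alpha\in A}\PP(V_\alpha)$ be the orbit closure of its family of incidence divisors. It contains the orbit of standard families and has larger dimension. The specialization of $Y$ therefore contains a non-standard $k$-point, which lifts to $Y$. By Section \ref{one}, the lift comes from a variety of class $[X(w)]$. Its specialization has the same class, and its family of incidence divisors is not standard.
\end{proof}

\begin{proposition}\label{necessary}
The conditions in Theorems \ref{rigid} and \ref{schur} are necessary.
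\end{proposition}

\begin{proof}
By Lemma \ref{induce} we may take $J=\Phi$. Proposition \ref{examples} settles Theorem \ref{rigid} and (i). For (ii) we may lengthen $w$ until $\dim X(w)=2$. Then $X(w)$ is the preimage of a line in a homogeneous variety of Picard number one, and the preimage of any other curve has type $w$ too. For $G_2$, (iii) follows from (ii). In the other types with two root lengths it follows from (i) by the special isogeny.
\end{proof}

\section{Locally standard divisors}

In this section $\Phi$ is connected of rank at least three. Fix $\alpha\in\Phi$ and write $V=V_\alpha$, $v=v_\alpha$ and $\varpi=\varpi_\alpha$. A prime divisor of type $s_\alpha$ is {\it locally standard} if, for each proper $J\ni\alpha$, its general translate meets $X_J$ in a union of standard divisors. We often use that, for distinct roots with $(\gamma,\beta)>0$,
\begin{equation}\label{bracket}
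[e_\beta,f_\gamma]=\pm f_{\gamma-\beta},\qquad[e_\beta,e_{\gamma-\beta}]=\pm\langle\gamma,\beta^\vee\rangle e_\gamma .
\end{equation}

\begin{proposition}\label{degree}
A locally standard divisor $D$ has multiplicity one, unless $p=2$ and $\alpha$ is short. In that case $\pi(D)$ has multiplicity one.
\end{proposition}

\begin{proof}
Let $M\subset X\times D$ be the variety of pairs lying on an $\alpha$-line. Its degree over $X$ is the multiplicity $q$ of $D$. Let $\nu:\widetilde X\to X$ be the normalization of $X$ in the separable closure of $k(X)$ in $k(M)$, and let $d=\deg\nu$.

Fix $\beta\in\Phi$. The divisor $D$ meets a general translate of $X_{\{\alpha,\beta\}}$ in $d$ standard divisors, each of which meets a general $\alpha$-line once. So the preimage under $\nu$ of a general $\beta$-line has $d$ irreducible components. Hence the finite part $\widetilde X^\beta\to X^\beta$ of the Stein factorization of $\rho_\beta\nu$ has degree $d$, and $\widetilde X=\widetilde X^\beta\times_{X^\beta}X$ by normality. The branch locus of $\nu$ is therefore a union of $\beta$-lines for every $\beta$, so it is empty. Since $X$ is simply connected, $d=1$.

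Suppose that $q>1$. Then $p>0$ and $p$ divides $q$. Let $F$ be the reduced equation of $D$ on $G$, and let $\mathfrak h\subset\mathfrak g$ be the Lie algebra of left invariant vector fields which kill $F$. It contains the Lie algebra of $B$, and it is stable under $s_\beta$ for $\beta\ne\alpha$. It contains $e_\gamma$ for every $\gamma$ which is not full, because $F$ is a $q$-th power on a general coset $gL_J$ for proper $J$.

For a full root $\gamma$, choose $\beta\in\Phi$ with $(\gamma,\beta)>0$. Use $s_\beta$ if $\beta\ne\alpha$, and \eqref{bracket} if $\beta=\alpha$. By induction on the height we get $e_\gamma\in\mathfrak h$, provided that $p\ne2$ or $\alpha$ is not short. Then $dF=0$, so $F$ is a $p$-th power, which is absurd. The last statement follows because $\pi$ exchanges short and long roots.
\end{proof}

From now on $F\in V$ is not standard, but its divisor is locally standard. Put $Y=\overline{k\cdot GF}$. By continuity, every element of $Y$ restricts to a standard vector on $X_J$ for every proper $J\ni\alpha$. In the next two lemmas we assume that
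\begin{equation}\label{sep}
p\ne2,\quad\text{or}\quad\alpha\text{ is not long.}
\end{equation}
Then $f_\gamma v\ne0$ for all $\gamma\in R_\alpha$. Indeed, by \eqref{bracket} a counterexample of least height has $\alpha$-coefficient one, and then $e_\gamma f_\gamma v=(|\alpha|^2/|\gamma|^2)v\ne0$. So $v$ and these vectors form a basis of the tangent space $\hT$ of the cone $k\cdot Gv$ at $v$. We grade $V$ by giving the weight $\varpi-\eta$ the height of $\eta$ as its degree.

\begin{lemma}\label{leading}
$Y$ contains a curve $F(t)=v+t^hF_h+t^{h+1}F_{h+1}+\cdots$, with $F_j$ of degree $j$, such that $F_h$ has a weight component $\xi\notin\hT$ which is $U$-invariant modulo $\hT$. The weight of $\xi$ is $\varpi-\eta$ with $\eta$ full. In the situation of Lemma \ref{span}, if all weights of $E$ are $\le\lambda$, we can arrange that $w^{-1}\eta\ge0$.
\end{lemma}

\begin{proof}
Let $h$ be the largest integer such that every element of $Y$ with $v$-coefficient one agrees with an element of $U^-v$ in degrees $<h$. Orbits of unipotent groups on affine varieties are closed. So the elements for which such an agreement fails in degrees $\le h$ form, with their nonzero multiples, a dense open $B$-stable subset $Y^0\subset Y$.

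Take $F'\in Y^0$ with $v$-coefficient one. If the first nonzero term of $F'-v$ has degree $<h$, it is tangent to $U^-v$. It is then a sum $\sum c_\gamma f_\gamma v$, and we remove it using the groups $U_{-\gamma}$ with $c_\gamma\ne0$. Repeating this, we reach $v+F_h+\cdots$, and $F_h\notin\hT$ because $F'\in Y^0$. Acting by $T$ and by scalars gives the curve $F(t)$.

For $u\in U$ we have $uF(t)=v+t^huF_h+\cdots\in Y$. Modulo degrees $\ge h$, this curve lies near $t=0$ in the orbit $k^\times U^-v$. By counting dimensions, the tangent space of this orbit is the image of $\hT$. Hence $uF_h-F_h\in\hT$. Let $\xi$ be any weight component of $F_h$ outside $\hT$.

Restriction to $X_J$ is injective on the weight spaces with weights in $\varpi-\mathbb NJ$ and kills the others. For proper $J$ the restriction of $F(t)$ is standard. So the corresponding components of $F_h$ lie in $\hT$, and $\eta$ is full.

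For the last claim, $Z*w^{-1}=X$ allows us to start from $F'\in wE\cap Y^0$. Every weight $\varpi-\eta'$ of $wE$ satisfies $w^{-1}\eta'\ge0$. So the groups $U_{-\gamma}$ used above lie in $wBw^{-1}$, and we stay inside $wE$.
\end{proof}

\begin{lemma}\label{weights}
If a vector $\xi$ as in Lemma \ref{leading} exists, then $(G,\alpha)$ is $(B_3,\alpha_2)$ or one of
\begin{equation}\label{list}
(D_n,\alpha_1),\quad(B_3,\alpha_3),\quad(B_n,\alpha_1),\quad(C_n,\alpha_2),\quad(F_4,\alpha_4).
\end{equation}
In the last two cases $\eta\in\{\theta,\theta+\alpha\}$. If moreover $p=2$, then $\eta=\theta$, and $e_{\alpha_1}\xi\ne0$ for $C_n$, $e_{\alpha_3}\xi\ne0$ for $F_4$.
\end{lemma}

\begin{proof}
We list the full short roots, each followed by the simple roots which have positive product with it:
\begin{equation}\label{short}
\begin{aligned}
B_n:&\ \ \ep_1\ (\alpha_1);\\
C_n:&\ \ \ep_1+\ep_2\ (\alpha_2),\quad \ep_1+\ep_j\ (\alpha_1,\alpha_j)\ \text{for } j\ge3;\\
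F_4:&\ \ 1111\ (\alpha_1,\alpha_4),\ 1121\ (\alpha_1,\alpha_3),\ 1221\ (\alpha_2),\ 1231\ (\alpha_3),\ 1232\ (\alpha_4).
\end{aligned}
\end{equation}
Since $V/\hT$ is a module for $L_{\Phi\setminus\{\alpha\}}$, we have $(\eta,\beta)\le0$ for all simple $\beta\ne\alpha$. Hence $m:=\langle\eta,\alpha^\vee\rangle\ge1$. If $\beta\ne\alpha$ and $e_\beta^{(n)}\xi\ne0$ with $n\ge1$, then $\eta-n\beta$ is a root whose pairing with $\beta^\vee$ is at most $-2n$. This forces
\begin{equation}\label{levi}
n=1,\quad \eta\text{ and }\beta\text{ are orthogonal short roots},\quad\eta-\beta\in\Delta .
\end{equation}

\step{Case 1: $m=1$.} If $e_\alpha^{(n)}\xi\ne0$, we find in the same way that $n=1$ and that $\eta=s_\alpha(\eta-\alpha)$ is a root. Subtracting a multiple of $f_\eta v$ if necessary, we make $\xi$ invariant under $U_\alpha$. As $V^U=kv$, there is a simple $\beta\ne\alpha$ satisfying \eqref{levi} with $e_\beta\xi\ne0$. This $\beta$ is adjacent to $\alpha$, for otherwise $0=e_\beta e_\alpha\xi=e_\alpha e_\beta\xi$ would be a nonzero multiple of $f_{\eta-\beta-\alpha}v$.

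By \eqref{short}, $\eta=\theta=\varpi$, so that $(G,\alpha)$ is in \eqref{list}. Also $\beta=\alpha_1$ for $C_n$ and $\beta=\alpha_3$ for $F_4$. If $p=2$, then $e_\beta f_\eta v=\pm2f_{\eta-\beta}v=0$, so the subtraction did not change $e_\beta\xi$.

\step{Case 2: $m\ge2$.} Put $v'=s_\alpha v$. The space $\hT+s_\alpha\hT$ is stable under the group $SL_2$ attached to $\alpha$. Modulo this space, $\xi$ is $U_\alpha$-invariant of negative weight $1-m$, hence zero. So we may assume that
$$\xi=s_\alpha f_\gamma v,\qquad\gamma=\eta-(m-1)\alpha\in R_\alpha,\qquad\langle\gamma,\alpha^\vee\rangle=2-m .$$
The root $\gamma$ is full. Every simple $\beta$ with $(\gamma,\beta)>0$ is adjacent to $\alpha$. Fix such a $\beta$ and put $a=-\langle\beta,\alpha^\vee\rangle$. Since $\eta$ is not a short root, \eqref{levi} gives $e_\delta\xi=0$ for all simple $\delta\ne\alpha$.

Suppose that $m=2$, so that $\xi=\pm f_\gamma v'$. Let $c$ be the $\alpha$-coefficient of $\gamma$. From $0=e_\beta\xi=\pm s_\alpha f_{\gamma-\beta-a\alpha}v$ we get $c\le a$. Consider the positive integer $\langle\varpi,\gamma^\vee\rangle=c|\alpha|^2/|\gamma|^2$.

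If it is one, then $|\eta|^2=(c+1)(\eta,\alpha)$. So $\eta$ is orthogonal to the other simple roots, $\eta=2\varpi$, and $4|\varpi|^2=|\alpha|^2+|\gamma|^2$. Only the first three pairs in \eqref{list} and $(C_n,\alpha_1)$ have such a short fundamental weight, and for $(C_n,\alpha_1)$ we have $\hT=V$.

Otherwise $\gamma$ is short. By \eqref{short} and $c\le a$, the triple $(G,\alpha,\gamma)$ is $(B_n,\alpha_2,\ep_1)$, $(C_3,\alpha_3,\ep_1+\ep_2)$ or $(F_4,\alpha_1,1221)$. Here $p\ne2$ by \eqref{sep}. Take $\delta=\alpha_n,\alpha_1,\alpha_4$ respectively. Then $e_\delta\xi=\pm2f_{\gamma-\delta}v'$, which vanishes only for $(B_3,\alpha_2)$.

Suppose that $m\ge3$. The nonzero vector $e_{s_\alpha\beta}\xi=\pm s_\alpha f_{\gamma-\beta}v$ lies in $\hT$, so $\gamma-\beta-\alpha$ is a root. Its pairing with $\alpha^\vee$ is $a-m$. If $m=4$, then $a=2$ and $\gamma-\beta$ is a long root orthogonal to $\alpha$, which is impossible. So $m=3$, and $\alpha$ and $\gamma$ are short. By \eqref{short}, $(G,\alpha,\gamma)$ is $(C_n,\alpha_2,\ep_1+\ep_3)$, $(F_4,\alpha_4,1231)$ or $(F_4,\alpha_3,1221)$.

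In the third case $e_\alpha\xi=\pm f_{1221}v'\pm f_{1231}v$, so $f_{1221}v'\in kf_{1231}v$. But $e_{\alpha_2}$ kills $f_{1231}v$ and sends $f_{1221}v'$ to $\pm s_\alpha f_{1111}v\ne0$. In the first two cases $\eta=\theta+\alpha$. Then $e_\alpha\xi$ is a $\W$-translate of $\pm f_\theta v$ lying in $\hT$, hence a nonzero multiple of $f_\theta v$. Thus $e_\alpha^2\xi\ne0$, which excludes $p=2$.
\end{proof}

\begin{proposition}\label{classification}
Without assumption \eqref{sep}, one of the following holds:
\begin{enumerate}
\item[\rm(1)] $(G,\alpha)$ is in \eqref{list};
\item[\rm(2)] $p=2$, the pair $(G^\vee,\alpha)$ is $(B_3,\alpha_3)$, $(C_n,\alpha_2)$ or $(F_4,\alpha_4)$, and $F=\pi^*F'$ with $F'$ in the module $V_\alpha$ of $G^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under \eqref{sep} we only have to exclude $(B_3,\alpha_2)$ with $p\ne2$. Here $F\in\mathfrak{so}_7$, and the condition for $J=\{\alpha_2,\alpha_3\}$ says that $F$ maps isotropic vectors to isotropic vectors. So $F$ multiplies the quadratic form by a scalar, which is zero because $F$ is singular. The image of $F$ is then totally isotropic of even dimension, hence a plane. So $F$ is standard, a contradiction.

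Now let $p=2$, let $\alpha$ be long, and let $(G,\alpha)\ne(B_n,\alpha_1)$. Define $\mathfrak h$ as in the proof of Proposition \ref{degree}. Standard vectors are pulled back by $\pi$. So $\mathfrak h$ contains all short root vectors, except perhaps those in \eqref{short}. If such a root has positive product with a simple $\beta\ne\alpha$, we lower its height by $s_\beta$. The only remaining case is $1221$ with $\alpha=\alpha_2$, where $e_{1221}=\pm[e_{1110},e_{0111}]$. Thus $F$ is invariant under $\ker\pi$, and $F=\pi^*F'$. The pair $(G^\vee,\alpha)$ satisfies \eqref{sep}, and $\alpha$ is short in it. So the first part applies to $F'$.
\end{proof}

\section{Rigid cases}

We prove sufficiency in Theorems \ref{rigid} and \ref{schur} by induction on the rank, for all fields at once. Let $Z$ have type $w$, and assume one of the following:
\begin{enumerate}
\item[(I)] $Z$ has multiplicity one and $w$ satisfies (i);
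\item[(II)] $w$ satisfies (i), (ii) and (iii).
\end{enumerate}
By Lemma \ref{recover} we must show that $(D_\alpha)_{\alpha\in A}$ is standard. The conditions pass to $w_J$, so for proper $J$ the varieties $Z'$ of Lemma \ref{restrict} are translates of $X_J(w_J)$. This settles the case of a disconnected $\Phi$, where each $D_\alpha$ is pulled back from a factor. The cases $w=1$ and $\dim Z\le1$ are clear, since $Z$ is then $X$, a point, or a $\beta$-line.

In rank two this leaves only (I), with $A=\{\alpha\}$. Either $G$ is transitive on $\PP(V_\alpha)$, and we are done, or $(G,\alpha)=(G_2,\alpha_1)$ and $\ell(w)=4$. In the latter case $\lambda=-\alpha_1-\alpha_2$ in Lemma \ref{span}. So $E$ lies in the span of the two lowest weight vectors, which consists of standard vectors.

From now on $\Phi$ is connected of rank at least three. The $D_\alpha$ are locally standard. By Proposition \ref{degree} and Section \ref{one}, {\it we may replace $(D_\alpha)$ by any limit of its translates}. Also the sets $gD_\alpha\cap X_J$ in Lemma \ref{restrict} are irreducible, and by continuity we obtain:
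\begin{enumerate}
\item[(R)] For every proper $J$ and every $g\in G$, those $gD_\alpha$, $\alpha\in A\cap J$, which do not contain $X_J$ cut out a standard family on $X_J$.
\end{enumerate}

\begin{lemma}\label{pair}
Suppose that $D_\alpha$ and $D_{\alpha'}$, $\alpha\ne\alpha'$, are standard but not incident. Then $\Phi$ is a chain with ends $\alpha,\alpha'$, and $A\ne\{\alpha,\alpha'\}$.
\end{lemma}

\begin{proof}
Write the pair as $(y[v_\alpha],[v_{\alpha'}])$ with $y\ne1$ minimal in its double coset. Let $J$ be the chain from $\alpha'$ to $\alpha$, and let $x=s_{\alpha'}\cdots s_\alpha$ be the product along it. Every reduced word of $y$ begins with $s_{\alpha'}$ and ends with $s_\alpha$. So each letter but the first is preceded by a letter not commuting with it, and $y\ge x$. We can therefore degenerate the pair to $(x[v_\alpha],[v_{\alpha'}])$. This pair restricts to a non-incident pair on $X_J$, so $J=\Phi$ by (R).

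Suppose that $A=\{\alpha,\alpha'\}=\{\alpha_1,\alpha_n\}$. Let $\mathcal O$ be the orbit of the pair in $G/Q_{\alpha_1}\times G/Q_{\alpha_n}$, and let $e$ be its codimension. Put $C_i=wBw^{-1}[v_{\alpha_i}]$, and let $f$ be the number of full roots in $N$. Every root of $N$ involves $\alpha_1$ or $\alpha_n$. Hence $C_1\times C_n$ has codimension
$$|N\cap R_{\alpha_1}|+|N\cap R_{\alpha_n}|=\ell(w)+f .$$
The translates of our pair by $wg^{-1}$, for general $gB\in Z$, fill a set of codimension at most $\ell(w)$ in $\mathcal O$. By Lemma \ref{span}(2) this set lies in $C_1\times C_n$. So if $c$ is the codimension of $\mathcal O\cap(C_1\times C_n)$ in $C_1\times C_n$, then
$$f+c\le e .$$

In types $A$, $B$ and $C$ the non-incident pairs form one open orbit, so $f=0$. Choose $\gamma\in N$ with support $\{\alpha_j,\dots,\alpha_n\}$ and $j$ minimal. Then $j\ge2$, and $\delta=\alpha_1+\dots+\alpha_{j-1}$ is not in $N$, because $\delta+\gamma$ is a full root. Neither is any root obtained from $\delta$ by adding simple roots outside $A$. So no root of $N$ involves $\alpha_{j-1}$, and $w$ is in row (a), a contradiction.

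In type $F_4$ there are two orbits of non-incident pairs, with $e=0$ and $e=4$. Since row (d) does not occur for $J=\{\alpha_1,\alpha_2,\alpha_3\}$, the set $N$ contains $1110$ and $1120$. Hence it contains $1111$, $1121$ and $1122$, and $e=4$.

The fiber of $\overline{\mathcal O}$ over $[v_{\alpha_1}]$ is the set $\mathcal M\subset G/Q_{\alpha_4}$ on which the coordinates vanish whose weights have $\alpha_1$-coefficient $-1$. Every component of $\mathcal M\cap C_4$ is $T$-stable and so contains $[v_{\alpha_4}]$. The surface $U_{-2342}U_{-1232}[v_{\alpha_4}]$ meets $\mathcal M$ only in this point, as one sees from the coordinates of weights $-1110$ and $-1232$. Also $U_{-\gamma}$ preserves $C_4$ for positive $\gamma\notin N$. Thus each of the roots $2342$ and $1232$ contributes one to $f$ or to $c$. We get $f+c\ge5$, a contradiction.
\end{proof}

\begin{proposition}\label{family}
If each $D_\alpha$ is standard, then the family $(D_\alpha)_{\alpha\in A}$ is standard.
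\end{proposition}

\begin{proof}
A building is a flag complex (\cite[3.16]{Ti}), so it suffices to prove pairwise incidence. By Lemma \ref{pair}, a non-incident pair belongs to the ends of a chain, and both members are incident with $D_{\alpha''}$ for an interior node $\alpha''\in A$. They lie in different factors of the link of $D_{\alpha''}$, so they are incident after all.
\end{proof}

\begin{proposition}\label{each}
Each $D_\alpha$ is standard.
\end{proposition}

\begin{proof}
Suppose not. By Propositions \ref{degree} and \ref{classification}, each non-standard $D_\alpha$ has a {\it model}: after at most two special isogenies, it is the divisor of a vector $F_\alpha\in V_\alpha$ and $(G,\alpha)$ is in \eqref{list}. For a standard $D_\alpha$, let $F_\alpha$ be its equation.

\step{Step 1: we may assume that exactly one $D_\alpha$ is not standard.} Let $Y$ be the orbit closure of $([F_\alpha])_{\alpha\in A}$. It contains $y_0=([v_\alpha])$, and $\dim Y>d:=\dim Gy_0$. Exactly $d$ of the $T$-stable curves through $y_0$ lie in $Gy_0$. As in \cite{Ca}, cut $Y$ by $d$ weight coordinate hyperplanes through $y_0$, chosen to exclude these curves, and then by further ones. This yields a $T$-stable curve through $y_0$ which is not in $Gy_0$. Replace our family by a general point of this curve. By Proposition \ref{family}, some $F_\alpha$ is still not standard.

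Now there is one direction $\eta$ such that each $F_\alpha$ involves $v_\alpha$ and has its weights on the line $\varpi_\alpha+\mathbb Q\eta$. The weights of the modules in \eqref{list} lie in $\W\varpi_\alpha\cup\{0\}$. If the line misses $0$, it thus contains at most one other weight. If moreover $\eta$ is proportional to a root $\gamma>0$, then $[F_\alpha]\in U_{-\gamma}[v_\alpha]$. Hence a non-standard $F_\alpha$ requires $\eta$ to be proportional to $\varpi_\alpha$, or to one of the following:
\begin{itemize}
\item a conjugate of $2\ep_1+\ep_2+\ep_3$ or of $\ep_1+\dots+\ep_4$, for $\alpha_2$ in $B_n$ or $C_n$;
\item a conjugate of $\varpi_3$, for $\alpha_4$ in $F_4$;
\item a conjugate of $\varpi_2$, for $\alpha_1$ in $F_4$.
\end{itemize}
No direction serves two different nodes having a model in \eqref{list}.

Let $\alpha$ be the non-standard node. We work in its model, writing $F$, $V$, $v$, $\varpi$ as before. Let $E$ and $\lambda$ be as in Lemma \ref{span}.

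\step{Step 2: the set $A$.} We claim that $A=\{\alpha\}$, except that $A$ may be $\{\alpha_1,\alpha_n\}$ for $(B_n,\alpha_1)$ and $\{\alpha_1,\alpha_2\}$ for $(C_n,\alpha_2)$.

Let $\alpha'\in A\setminus\{\alpha\}$ and $J=\Phi\setminus\{\alpha'\}$. Translate so that $D_{\alpha'}=X(s_{\alpha'})$. If all weights of $F$ were in $\varpi-\mathbb NJ$, then $F$ would be standard by (R). So $T$ degenerates $[F]$ to a weight vector $\zeta$ whose weight is outside this set. If the weight is nonzero, we have a non-incident pair of standard divisors. If it is zero, take any simple $\beta$ with $e_\beta\zeta\ne0$ and degenerate further, by $U_\beta$, to the weight $\beta$. Again we get a non-incident pair, unless $\beta=\alpha'$ is short and has coefficient one in $\theta$. This gives the two exceptions.

By Lemma \ref{pair}, $\alpha'$ is in every case an end node. So no element of $A\setminus\{\alpha\}$ is an interior node. By Lemma \ref{pair} again, the non-incident pairs do not arise, and the claim follows.

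\step{Step 3: in the model, $(\Phi,w)$ is flexible.} For $(D_n,\alpha_1)$ and $(B_3,\alpha_3)$ the vector $F$ is not isotropic, so $E$ has two opposite weights. Both are $\le\lambda$ by Lemma \ref{span}(1), whence $2\lambda\ge0$. This is row (b) or (c).

In the other three cases $\varpi=\theta$. If $\lambda>0$, we are in one of the rows (d)--(g). Let $\lambda<0$, and suppose that $0$ is not a weight of $E$. Then all its weights are $\le\lambda$. For $B_n$ this makes $F$ standard. For $C_n$ and $F_4$, Lemmas \ref{leading} and \ref{weights} give $w^{-1}\eta\ge0$ with $\eta\in\{\theta,\theta+\alpha\}$, although $\theta,\alpha\in N$.

So for general $gB\in Z$, the vector $g^{-1}F$ has a component $\zeta\ne0$ of weight zero, and its other weights are negative. For $B_n$ and $F_4$, Lemma \ref{span}(3) shows that $-\lambda$ is simple, which is row (d) or (g).

For $C_n$, the module $V$ consists of the alternating forms on $k^{2n}$ modulo the symplectic form. Write $k^{2n}=H_1\oplus\dots\oplus H_n$, where $H_j$ has weights $\pm\ep_j$ and symplectic form $\omega_j$. Then $\zeta=\sum c_j\omega_j$, and $e_{\alpha_j}\zeta\ne0$ exactly when $j<n$ and $c_j\ne c_{j+1}$. A regular dominant cocharacter degenerates $[g^{-1}F]$ to $[\zeta]$.

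If $A=\{\alpha_2\}$, Lemma \ref{span}(3) gives $\lambda=-\alpha_i$ for some $i<n$, and $\zeta=\omega_1+\dots+\omega_i$ up to a scalar. By (R), $\zeta$ has rank at most two on every Lagrangian subspace. If $2\le i\le n-2$, it has rank four on the graph of an anti-symplectic isomorphism $H_1\oplus H_2\to H_{n-1}\oplus H_n$, which is isotropic. So $i\in\{1,n-1\}$, which is row (e).

If $A=\{\alpha_1,\alpha_2\}$, then $([v_{\alpha_1}],[w\zeta])$ is a limit of translates of our pair, by Lemma \ref{span}(2). By Step 2, $e_\beta w\zeta=0$ for all simple $\beta\ne\alpha_1$. Hence $\zeta=\omega_j$ up to a scalar, where $w^{-1}\ep_1=\pm\ep_j$. For a simple $\beta$ with $e_\beta\zeta\ne0$, the root $w\beta$ involves $\ep_1$, so $\beta=-\lambda$ by Lemma \ref{span}(3). There is thus only one such $\beta$, and $j=1$ or $j=n$. If $j=1$, then $w^{-1}\ep_2=\ep_2$ and $w^{-1}\alpha_2>0$. If $j=n$, then $w^{-1}\alpha_1=\ep_{n-1}+\ep_n>0$. Both are impossible.

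\step{Step 4: conclusion.} Step 3 contradicts (II). It also contradicts (I), unless we are in case (2) of Proposition \ref{classification}. In that case $p=2$ and the original pair $(G,\alpha)$ is $(C_3,\alpha_3)$, $(B_n,\alpha_2)$ or $(F_4,\alpha_1)$. There is a proper subdiagram $J=\{\beta_1,\dots,\beta_m\}$ of type $B_m$, $m\ge2$, with $\beta_1=\alpha$. By Step 2, $A\cap J=\{\alpha\}$. Since row (d) does not occur, $\ell(w_J)>m$. This excludes $(C_3,\alpha_3)$, where Step 3 gave $\ell(w)\le2$.

In the two other cases $x=s_{\beta_1}\cdots s_{\beta_m}$ is a prefix of $w_J$. Let $g$ be the generic point of $G$, and let $K=k(G)$. The $K$-scheme $g^{-1}Z_x\cap X_J$ has class $[X_J(x)]$, so it is generically smooth and its $K^{\rm sep}$-points are dense. By induction, applied to $w_J$ over $\overline K$, its support is a translate of $X_J(x)$. This consists of the isotropic flags in $\overline K^{\,2m+1}$ whose last member contains a fixed vector
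$$a=(a_{-m},\dots,a_m),\qquad a_0^2=\textstyle\sum_{i=1}^m a_ia_{-i}.$$
The line through $a$ is an intersection of subspaces defined over $K^{\rm sep}$, so it is defined over $K^{\rm sep}$. The divisor $g^{-1}D_\alpha\cap X_J$ is cut out by the hyperplane $a^\perp$. Hence we may scale $a$ so that the $a_i$, $i\ne0$, are the coordinates of $\pi(g)^{-1}F\in V$ with weights in $\W_J\theta$. Then $a_0\in K^{\rm sep}$ and $a_0^2\in K$, so $a_0\in K$. Therefore every derivation of $K$ kills $\sum a_ia_{-i}$.

Regard $\sum a_ia_{-i}$ as a quadratic form on $V$, with polar form $b$. The form $b$ pairs $v$ with the lowest weight $\nu$ of $\W_J\theta$. In the model, $\nu=\alpha_1$ for $C_n$ and $\nu=1110$ for $F_4$. Since $\nu$ is a short root of $G^\vee$, the vector $e_\nu$ is in the image of $d\pi$. It follows that $b(F',e_\nu F')=0$ for all $F'\in\overline{k\cdot G^\vee F}$.

Substitute the curve $F(t)$ of Lemma \ref{leading}. The coefficient of $t^h$ gives $b(v,e_\nu F_h)=0$. By Lemma \ref{weights}, $\xi$ is the component of weight zero of $F_h$, so $e_\nu\xi=0$. For $C_n$ this contradicts Lemma \ref{weights}. For $F_4$ we have $\nu=s_1s_2\alpha_3$, and $s_1,s_2$ fix $\xi$ because long roots are not weights of $V$. Hence $e_{\alpha_3}\xi=0$, again a contradiction.
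\end{proof}

\noindent{\it Proof of Theorems \ref{rigid} and \ref{schur}.} Necessity is Proposition \ref{necessary}. Sufficiency follows from Propositions \ref{family} and \ref{each} and Lemma \ref{recover}. \qed \\

\noindent{\it Proof of Theorem \ref{smooth}.} Let $S_0=S(w)\ne S$. By flatness over $\mathbb Z$, the corresponding complex Schubert variety is smooth and non-linear. By Theorems \ref{known}(2) and \ref{schur}, $w$ satisfies (i) and (ii). So $S_0$ is rigid, and it is Schur rigid if $p\ne2$. For $p=2$ it is Schur rigid exactly when (iii) holds, that is, when the dual Schubert variety $S_0^\vee\subset S^\vee$ is rigid over $\mathbb C$.

In cases (1)--(4), $S_0$ lies in a homogeneous variety $(C_{m+1},\alpha_l)$ associated to a subdiagram $J$, as the set of isotropic $l$-spaces in a hyperplane. So $w_J=s_1\cdots s_l$ with $l\le m+1$, and $(J^\vee,w_J)$ is in row (d).

Let $S_0$ be any other non-linear variety associated to a subdiagram. Then $S$ is not $(C_n,\alpha_n)$, $(B_n,\alpha_1)$ or $(G_2,\alpha_2)$, so Theorem \ref{known}(3) applies to $S^\vee$. The exceptions listed there are dual to linear spaces or to case (4). Hence $S_0^\vee$ is rigid.

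By Theorem \ref{known}(1) there remains $(B_3,\alpha_2,\alpha_3)\subset(F_4,\alpha_3)$. It has codimension $11$ and is stable under $Q_{\alpha_4}$ (\cite[proof of Proposition 2.3]{HK}), so $A=\{\alpha_4\}$. Only $J=\{\alpha_2,\alpha_3,\alpha_4\}$ could violate (iii), and this requires $\ell(w_J)\le3$, that is, $0111\notin N$. But then $N$ has at most two roots with $\alpha_4$-coefficient one and at most seven with coefficient two, whereas $|N|=11$. \qed

\end{document}
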